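\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Equations with natural growth terms]{A short proof of the pointwise bounds for quasilinear equations with natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaye and Verbitsky on the existence and pointwise behaviour of positive solutions of
$$-\Delta_p u=\sigma u^{p-1}+\omega,\qquad 1<p<n,$$
with measures $\sigma$ and $\omega$, in $\R^n$ and in bounded domains. Beyond the standard theory of the equation $-\Delta_pu=\mu$, the estimates require only H\"older's inequality, Fubini's theorem and calculus in the radius of a ball. No dyadic analysis is used, and the cases $p\le2$ and $p\ge2$ are treated together.
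\end{abstract}

\keywords{Quasilinear equations, natural growth terms, Wolff potentials}
\subjclass[2020]{Primary 35J92. Secondary 31C45, 35R06}
\maketitle

\section{Introduction}

\subsection{}
Let $1<p<n$, and let $\Omega$ be a bounded domain in $\R^n$ or $\R^n$ itself. This paper is about the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=\sigma u^{p-1}+\omega,\quad u>0 &\text{in }\Omega,\\
\,u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma\ge0$ is a locally finite measure and $\omega\ge0$ is a nonzero finite measure. In $\R^n$ the boundary condition means that $\inf u=0$.

When $\sigma=0$, solutions are controlled from both sides by the Wolff potential of $\omega$, as Kilpel\"ainen and Mal\'y showed \cite{KM92,KM94}. The term $\sigma u^{p-1}$ contributes exponentials of the two potentials
$$\W^r\sigma(x)=\int_0^r\Bigl(\frac{\sigma(B(x,t))}{t^{n-p}}\Bigr)^{\frac1{p-1}}\frac{dt}t,\qquad
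\I^r\sigma(x)=\int_0^r\frac{\sigma(B(x,t))}{t^{n-p}}\frac{dt}t .$$
For $p=2$ see Frazier, Nazarov and Verbitsky \cite{FNV14}. For general $p$, Jaye and Verbitsky treated first a point mass $\omega$ \cite{JV13}, and then arbitrary $\omega$ \cite{JV12}. Their hypothesis on $\sigma$ is Maz'ya's condition
\begin{equation}\label{cap}
\sigma(E)\le C(\sigma)\capp(E)\quad\text{for all compact }E\subset\R^n .
\end{equation}

\subsection{The theorem in a model case}
For $p\ge2$ and $\Omega=\R^n$, the main result of \cite{JV12} is as follows. The other cases are stated in Section \ref{results}.

\begin{thm}\label{model}
Let $2\le p<n$ and $\Omega=\R^n$. There are positive constants $c_0$, $c_*$, $C_0$, $C_1$, depending only on $n$ and $p$, with these properties. Every solution of \eqref{main} satisfies
$$u(x)\ge c_0\int_0^\infty\Bigl(\frac{e^{c_0\W^r\sigma(x)}}{r^{n-p}}\int_{B(x,r)}e^{c_0\I^r\sigma}\,d\omega\Bigr)^{\frac1{p-1}}\frac{dr}r,\qquad x\in\R^n.$$
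If \eqref{cap} holds with $C(\sigma)\le C_0$, and $c\ge c_*$, then \eqref{main} has a solution with
$$u(x)\le C_1\int_0^\infty\Bigl(\frac{e^{c\W^r\sigma(x)}}{r^{n-p}}\int_{B(x,r)}e^{c\W^r\sigma}\,d\omega\Bigr)^{\frac1{p-1}}\frac{dr}r,\qquad x\in\R^n,$$
as soon as the last integral converges for one $x$.
\end{thm}

\subsection{}
The only earlier proof we know is the original one. There the lower bound is obtained by estimating each term of a nonlinear Neumann series; for $p<2$ this takes duality in discrete Littlewood--Paley spaces and averaging over shifted dyadic lattices. The upper bound uses a John--Nirenberg inequality proved by dyadic methods in \cite{JV13}, and for $p>2$ also the dyadic Carleson embedding theorem and shifted lattices. An exponential estimate of Honz\'\i k and Jaye \cite{HJ12} is needed to pass from finiteness at one point to finiteness almost everywhere.

We use none of these tools. They are replaced by three observations.

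(1) For the lower bound, one should estimate the whole Riesz measure $\mu=u^{p-1}\sigma+\omega$ and not iterate. The tail of the Wolff potential of $\mu$ satisfies a linear differential inequality in the radius, \eqref{ode}. Gronwall's argument turns it into the outer exponential. One application of Fubini's theorem then shows that the inner exponential is integrable against $\mu$ itself.

(2) For the upper bound, H\"older's inequality in the radius does the work of the Carleson embedding theorem, provided that the weight is chosen to be essentially an exact derivative; see \eqref{holder}. The resulting supersolution inequality holds at every point, so finiteness at one point can be used directly.

(3) The John--Nirenberg inequality follows in a few lines by testing the equation $-\Delta_pf=\sigma|_B$ with truncations of $f$.

\subsection{}
We keep from \cite{JV12} the form of the supersolution, its splitting into small and large radii, and the concluding monotone iteration, which goes back to Phuc and Verbitsky \cite{PV08,PV09}. Lemmas \ref{centre}, \ref{exp} and \ref{picone} are versions of statements in \cite{JV12,JV13}; they are proved here in full. The truncation method in Lemma \ref{exp} is that of Maz'ya and Stampacchia (see \cite{Maz11}), and Lemma \ref{picone} is the usual Picone argument \cite{AH98}. The absorption in Lemma \ref{inner} is in the spirit of Khas'minskii's lemma (see \cite{CZ95}), and discrete forms of the identity in \eqref{chain} are familiar from work on Wolff's inequality \cite{COV04}. For linear integral operators, Grigor'yan and Verbitsky \cite{GV20} derived exponential lower bounds from an ordinary differential equation, which they reached by iteration.

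\subsection{}
Section \ref{results} contains the full statements, and Section \ref{prelim} the quoted background and two lemmas on the capacity condition. We construct the supersolution in Section \ref{super}, prove the lower bounds in Section \ref{lower}, and solve \eqref{main} in Section \ref{exist}.

\section{Main results}\label{results}

Measures on $\Omega$ are extended by zero to $\R^n$. Let $d_\Omega$ be the diameter of $\Omega$ and $d(x)$ the distance from $x$ to $\partial\Omega$; both are infinite if $\Omega=\R^n$. For compact $E\subset\Omega$ put
$$\capp(E,\Omega)=\inf\Bigl\{\int|\nabla\varphi|^p\,dx:\ \varphi\in C_0^\infty(\Omega),\ \varphi\ge1\text{ on }E\Bigr\},$$
and $\capp(E)=\capp(E,\R^n)$. Throughout the paper
$$q=p-1,\qquad \theta=\min(1,q),\qquad\gamma=\max(1,q).$$
For a measure $\mu$, and for $\alpha\in\{1,q\}$, we write
$$D_\mu(x,t)=\Bigl(\frac{\mu(B(x,t))}{t^{n-p}}\Bigr)^{1/q},\qquad
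P_\alpha(x;t,r)=\int_t^rD_\sigma(x,s)^\alpha\frac{ds}s,$$
and $P_\alpha(x;r)=P_\alpha(x;0,r)$. Thus $P_1(x;r)=\W^r\sigma(x)$ and $P_q(x;r)=\I^r\sigma(x)$. All the bounds have the form
$$\E^R_{c,\alpha}\omega(x)=\int_0^R\Bigl(\frac{e^{c\W^r\sigma(x)}}{r^{n-p}}\int_{B(x,r)}e^{cP_\alpha(z;r)}\,d\omega(z)\Bigr)^{1/q}\frac{dr}r .$$

\begin{thm}[Lower bounds]\label{thmlow}
Let $u>0$ be a $p$-superharmonic solution of $-\Delta_pu=\sigma u^{p-1}+\omega$ in $\Omega$. Then $\sigma(E)\le\capp(E,\Omega)$ for all compact $E\subset\Omega$, and
$$u(x)\ge c_0\,\E^{d(x)/5}_{c_0,\gamma}\omega(x)\quad\text{for all }x\in\Omega,$$
where $c_0=c_0(n,p)>0$.
\end{thm}

\begin{thm}[Existence and upper bounds]\label{thmup}
There are positive constants $c_*$, $C_0$, $C_1$, depending only on $n$ and $p$, with the following property. Let \eqref{cap} hold with $C(\sigma)\le C_0$, let $c\ge c_*$, and let $\E^{2d_\Omega}_{c,\theta}\omega(x_0)<\infty$ for some $x_0\in\Omega$. Then \eqref{main} has a $p$-superharmonic solution, renormalized if $\Omega$ is bounded, such that
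$$u(x)\le C_1\,\E^{2d_\Omega}_{c,\theta}\omega(x)\quad\text{for all }x\in\Omega .$$
\end{thm}

For $p\ge2$ the inner potential is $\I^r\sigma$ in the lower bound and $\W^r\sigma$ in the upper bound. For $p\le2$ the two change places. So these statements comprise Theorem \ref{model}, and they are Theorems 1.1, 2.1, 2.3 and 2.4 of \cite{JV12}, with the range of $c$ made explicit.

\begin{rem}[The range of $c$]
Read literally, the upper bounds in \cite{JV12} allow any $c>0$, with $C_0$ and $C_1$ depending on $c$. A restriction $c\ge c_*(n,p)$ is however necessary. In $\R^n$, take $d\sigma=\varepsilon|x|^{-p}\chi_{B(0,1)}dx$ and $\omega=\delta_{y}$ with $|y|=3$. By Hardy's inequality $C(\sigma)=O(\varepsilon)$. For $0<|x|<1$ only radii $r>2$ contribute to $\E^\infty_{c,\alpha}\omega(x)$, which is therefore finite and comparable to $e^{c\W^\infty\sigma(x)/q}$ for both values of $\alpha$. Since $\W^\infty\sigma(x)\to\infty$ as $x\to0$, an upper bound with $c<c_0$ would contradict the lower bound, however small $\varepsilon$ is.
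\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Balls are open, measures are nonnegative, $0\cdot\infty=0$, and $\W=\W^\infty$. Constants denoted by $C$ or implied by $\lesssim$ depend only on $n$ and $p$. With $a=(n-p)/q$, we have
\begin{equation}\label{mono}
D_\mu(y,s)\le(t/s)^aD_\mu(x,t)\quad\text{whenever }B(y,s)\subset B(x,t).
\end{equation}

\subsection{Notions of solution}
We refer to \cite{HKM06} for $p$-superharmonic functions. They are lower semicontinuous, and an inequality between two of them which holds a.e.\ holds everywhere. In a domain, a nonnegative one is positive or identically zero, and an increasing limit of them is $p$-superharmonic if it is finite at one point. Each has a locally finite Riesz measure $-\Delta_pu$, where $\nabla u=\lim_k\nabla\min(u,k)$.

For a finite measure $\mu$ in a bounded domain, a \emph{renormalized solution with datum $\mu$} means a renormalized solution of $-\Delta_pu=\mu$ with zero boundary values, as defined in \cite{DMOP99}. We always take its nonnegative $p$-superharmonic representative, whose Riesz measure is $\mu$ \cite[Section 6]{PV08}. A solution of \eqref{main} in either sense is a solution with $\mu=u^q\sigma+\omega$.

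The next three theorems are quoted. They concern only the equation $-\Delta_pu=\mu$.

\begin{thm}[Test functions; \cite{DMOP99,KKT11}]\label{test}
Let $u\ge0$ be $p$-superharmonic in $\Omega$ with Riesz measure $\mu$. If $h$ is Lipschitz on $\R$, $h'$ has compact support, and $\varphi\in C^1_0(\Omega)$, then
$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla(h(u)\varphi)\,dx=\int h(u)\varphi\,d\mu ,$$
where $h(\infty)=\lim_{s\to\infty}h(s)$. If $u$ is a renormalized solution and $h(0)=0$, then $h(u)\in W_0^{1,p}(\Omega)$ and $\varphi\equiv1$ is also allowed.
\end{thm}

This form of the identity includes the fact that the part of $\mu$ singular to capacity is carried by $\{u=\infty\}$ \cite[Lemma 2.9]{KKT11}.

\begin{thm}[Potential estimates]\label{wolff}
There is $K=K(n,p)\ge1$ such that:

{\rm(a)} \cite{KM92,KM94} If $u\ge0$ is $p$-superharmonic in $B(x,3r)$ with Riesz measure $\mu$, then $\W^r\mu(x)\le Ku(x)$.

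{\rm(b)} \cite[Theorem 2.1]{PV08} A renormalized solution with datum $\mu$ satisfies $u\le K\W\mu$ at every point of its domain.
\end{thm}

\begin{thm}[Existence and convergence]\label{conv}
In {\rm(a)} and {\rm(b)} the domain is bounded and the measures are finite.

{\rm(a)} Each datum $\mu$ has a renormalized solution \cite{DMOP99}. Given one such solution $u$ and a measure $\nu\ge\mu$, there is a renormalized solution $\tilde u\ge u$ with datum $\nu$ \cite[Lemma 6.9]{PV08}.

{\rm(b)} If $u_j$ are renormalized solutions with data $\mu_j\uparrow\mu$, then a subsequence converges a.e.\ to a renormalized solution with datum $\mu$ \cite[Theorem 3.4]{DMOP99}.

{\rm(c)} A sequence of nonnegative $p$-superharmonic functions in a domain has a subsequence converging a.e.\ to a function which is $p$-superharmonic or identically $\infty$ \cite[Theorem 1.17]{KM92}. In the first case the Riesz measures converge weakly to that of the limit \cite{TW02}.
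\end{thm}

\subsection{Consequences of the capacity condition}
If \eqref{cap} holds with $C(\sigma)\le1$, then applying it to balls gives
\begin{equation}\label{growth}
D_\sigma(x,t)\le C\quad\text{for all }x\in\R^n,\ t>0 .
\end{equation}
Under \eqref{growth}, multiplying $r$ by a fixed factor changes $P_\alpha(x;r)$ by at most a constant. The centre can be moved as well.

\begin{lem}\label{centre}
Assume \eqref{growth}. If $|y-z|\le t\le r<\infty$ and $\alpha\in\{1,q\}$, then
$$P_\alpha(y;t,r)\le P_\alpha(z;t,r)+C.$$
\end{lem}

\begin{proof}
Since $B(y,s)\subset B(z,s+t)$, for $s\ge t$ we get from \eqref{mono} and \eqref{growth}
$$\frac{D_\sigma(y,s)^\alpha}s\le\Bigl(1+\frac ts\Bigr)^{a\alpha+1}\frac{D_\sigma(z,s+t)^\alpha}{s+t}\le\frac{D_\sigma(z,s+t)^\alpha}{s+t}+\frac{Ct}{s^2}.$$
Integrate over $t<s<r$ and note that $P_\alpha(z;r,r+t)\le C$.
\end{proof}

Fix $\kappa=\frac12e^{-qK}$, with $K$ from Theorem \ref{wolff}.

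\begin{lem}\label{exp}
If \eqref{cap} holds with $C(\sigma)\le\kappa$, then for every ball
$$\int_{B(x,r)}e^{q\W^r\sigma}\,d\sigma\le2e^{qK}\sigma(B(x,2r)).$$
\end{lem}

\begin{proof}
Let $f$ be a renormalized solution in $B(x,4r)$ with datum $\nu=\sigma|_{B(x,2r)}$. By Theorem \ref{wolff}(a), $\W^r\sigma=\W^r\nu\le Kf$ in $B(x,r)$. For $k=0,1,\dots$, the function $f_k=\min((f-k)_+,1)$ belongs to $W_0^{1,p}(B(x,4r))$ and equals $1$ on the open set $\{f>k+1\}$. If $E$ is a compact subset of that set, mollification and Theorem \ref{test} give
$$\capp(E)\le\int|\nabla f_k|^p\,dx=\int f_k\,d\nu\le\nu(\{f>k\}).$$
By \eqref{cap}, $\nu(\{f>k+1\})\le\kappa\,\nu(\{f>k\})$. Hence
\[\int e^{qKf}\,d\nu\le\sum_{k\ge0}e^{qK(k+1)}\kappa^k\,\nu(\R^n)=2e^{qK}\nu(\R^n).\qedhere\]
\end{proof}

\section{A nonlinear integral inequality}\label{super}

In this section \eqref{cap} holds with $C(\sigma)\le\kappa$. Write $w=P_1$ and $V=P_\theta$, and define
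\begin{equation}\label{vdef}
A(x,t)=\Bigl(\frac1{t^{n-p}}\int_{B(x,t)}e^{qV(z;t)}d\omega(z)\Bigr)^{1/q},\qquad
v(x)=\int_0^\infty e^{w(x;t)}A(x,t)\frac{dt}t .
\end{equation}
Clearly $v\ge\W\omega$. We make no assumption about the finiteness of $v$.

\begin{thm}\label{superthm}
There is $C_2=C_2(n,p)$ such that $\W(v^q\sigma)\le C_2v$ at every point of $\R^n$.
\end{thm}

For $r>0$ split $v=v_r+v^r$, where $v_r$ is the integral over $t<r$ and $v^r$ the integral over $t\ge r$. We estimate the two parts in turn.

\begin{lem}\label{large}
If $v(x)<\infty$, then
$$\int_{B(x,r)}(v^r)^q\,d\sigma\lesssim v(x)^q\,e^{-qw(x;2r)}\sigma(B(x,2r)).$$
\end{lem}

\begin{proof}
As $\omega\ne0$, the finiteness of $v(x)$ implies that of $w(x;t)$ for all $t$. Let $y\in B(x,r)$ and $t\ge r$. Then $A(y,t)\le2^aA(x,2t)$, and by Lemma \ref{centre}
$$w(y;t)\le w(y;r)+w(x;r,t)+C\le w(y;r)+w(x;2t)-w(x;2r)+C .$$
Therefore $v^r(y)\lesssim e^{w(y;r)-w(x;2r)}v(x)$, and Lemma \ref{exp} applies.
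\end{proof}

\begin{lem}\label{small}
For every ball,
$$\int_{B(x,r)}(v_r)^q\,d\sigma\lesssim r^{n-p}A(x,6r)^q.$$
\end{lem}

\begin{proof}
Let $y\in\supp\sigma$ and $w(y;r)<\infty$; by Lemma \ref{exp} this covers $\sigma$-a.e.\ $y$. We claim that
\begin{equation}\label{point}
v_r(y)^q\lesssim\int_0^{3r}e^{qw(y;t)+(q-\theta)V(y;t,3r)}D_\sigma(y,3t)^{\theta-q}A(y,t)^q\frac{dt}t .
\end{equation}
If $q\le1$, then $\theta=q$, and the right side is $J=\int_0^{3r}g^q\,dt/t$ with $g(t)=e^{w(y;t)}A(y,t)$. Since $t^ag(t)$ is nondecreasing, $g^q\lesssim J$ on $(0,r)$. So $v_r(y)=\int_0^rg^{1-q}g^q\,dt/t\lesssim J^{1/q}$.

If $q>1$, then $\theta=1$ and $V=w$. By H\"older's inequality,
\begin{equation}\label{holder}
v_r(y)^q\le\Bigl(\int_0^re^{w(y;t)}D_\sigma(y,3t)\frac{dt}t\Bigr)^{q-1}\int_0^re^{w(y;t)}D_\sigma(y,3t)^{1-q}A(y,t)^q\frac{dt}t .
\end{equation}
The first integral is at most $\int_0^r\partial_t\,e^{w(y;3t)}\,dt\le e^{w(y;3r)}$, and \eqref{point} follows.

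Now insert the definition of $A(y,t)^q$ in \eqref{point}, integrate over $y\in B(x,r)$, and perform the $y$-integration first. The variable $z$ ranges over $B(x,4r)$, and $y\in B(z,t)$. For such $y$ we have $V(y;t,3r)\le V(z;t,3r)+C$ by Lemma \ref{centre}, and $D_\sigma(y,3t)\gtrsim D_\sigma(z,2t)$ by \eqref{mono}. As $\theta\le q$, Lemma \ref{exp} gives
\begin{multline*}
\frac1{t^{n-p}}\int_{B(z,t)}e^{qw(y;t)+(q-\theta)V(y;t,3r)}D_\sigma(y,3t)^{\theta-q}\,d\sigma(y)\\
\lesssim e^{(q-\theta)V(z;t,3r)}D_\sigma(z,2t)^\theta ,
\end{multline*}
the left side being zero if $D_\sigma(z,2t)=0$. Restoring the factor $e^{qV(z;t)}$, we obtain
$$\int_{B(x,r)}(v_r)^q\,d\sigma\lesssim\int_{B(x,4r)}e^{(q-\theta)V(z;3r)}\int_0^{3r}e^{\theta V(z;t)}D_\sigma(z,2t)^\theta\frac{dt}t\,d\omega(z).$$
We may assume $A(x,6r)<\infty$, so that $V(z;6r)<\infty$ for $\omega$-a.e.\ $z$ here. The inner integral is then at most $\theta^{-1}\int_0^{3r}\partial_t\,e^{\theta V(z;2t)}\,dt\le\theta^{-1}e^{\theta V(z;6r)}$, which proves the lemma.
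\end{proof}

\begin{proof}[Proof of Theorem \ref{superthm}]
We may assume $v(x)<\infty$. By the two lemmas,
$$D_{v^q\sigma}(x,r)\lesssim A(x,6r)+v(x)\,e^{-w(x;2r)}D_\sigma(x,2r).$$
Integrate against $dr/r$. The first term contributes at most $v(x)$ by \eqref{vdef}. So does the second, because $e^{-w(x;2r)}D_\sigma(x,2r)=-r\,\partial_re^{-w(x;2r)}$ for a.e.\ $r$.
\end{proof}

\section{Lower bounds: the proof of Theorem \ref{thmlow}}\label{lower}

We prove the lower bound with the whole Riesz measure in place of $\omega$.

\begin{prop}\label{lowprop}
Let $u>0$ be $p$-superharmonic in $B(x,5R)$, with Riesz measure $\mu\ge u^q\sigma$. Then $\E^R_{c,\gamma}\mu(x)\lesssim u(x)$ for some $c=c(n,p)>0$.
\end{prop}

Since $\mu\ge\omega$ for a solution, the estimate in Theorem \ref{thmlow} follows by taking $R=d(x)/5$, or by letting $R\to\infty$ if $\Omega=\R^n$. The assertion about capacity is the next lemma.

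\begin{lem}\label{picone}
If $u>0$ is $p$-superharmonic in $\Omega$ with Riesz measure $\mu\ge u^q\sigma$, then $\sigma(E)\le\capp(E,\Omega)$ for all compact $E\subset\Omega$.
\end{lem}

\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)$. Since $u$ is bounded away from zero on $\supp\varphi$, Theorem \ref{test} allows the test function $(u^{-q}-\varepsilon)_+|\varphi|^p$. With $X=|\varphi||\nabla u|/u$, Young's inequality gives
$$\int(u^{-q}-\varepsilon)_+|\varphi|^p\,d\mu\le\int_{\{u^{-q}>\varepsilon\}}\bigl(pX^q|\nabla\varphi|-qX^p\bigr)dx\le\int|\nabla\varphi|^p\,dx .$$
As $\mu$ is locally finite, $u<\infty$ $\sigma$-a.e. So $\varepsilon\to0$ yields $\int|\varphi|^p\,d\sigma\le\int|\nabla\varphi|^p\,dx$.
\end{proof}

\subsection{Localisation and a differential inequality}
For the rest of the section we are in the setting of Proposition \ref{lowprop}. Replace $\sigma$ by its restriction to $B(x,2R)$, which affects neither the hypothesis nor $\E^R_{c,\gamma}\mu(x)$. Then \eqref{growth} holds. Indeed, Lemma \ref{picone} gives $\sigma(B(y,t))\lesssim t^{n-p}$ whenever $B(y,2t)\subset B(x,5R)$. This covers every ball of radius $t\le R$ that meets $B(x,2R)$. It also covers $B(x,2R)$ itself, and hence all radii $t>R$.

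For $y\in B(x,5R)$ put $\delta(y)=5R-|y-x|$ and
$$F(y,t)=\int_t^{\delta(y)/4}D_\mu(y,s)\frac{ds}s,\qquad 0\le t\le\delta(y)/4 .$$
By Theorem \ref{wolff}(a), $F(y,0)\le Ku(y)$. If $z\in B(y,t/4)$ and $t\le s\le\delta(y)/4$, then $B(y,s)\subset B(z,5s/4)$ and $5s/4\le\frac5{16}\delta(y)\le\delta(z)/3$. So the same theorem gives $F(y,t)\lesssim u(z)$. Integrating the $q$-th power of this inequality over $B(y,t/4)$ against $\sigma$, and using $u^q\sigma\le\mu$, we find
\begin{equation}\label{ode}
D_\sigma(y,t/4)\,F(y,t)\le C_3D_\mu(y,t),\qquad 0<t\le\delta(y)/4,
\end{equation}
with $C_3=C_3(n,p)$. Since $D_\mu=-t\,\partial_tF$ for a.e.\ $t$, this is a linear differential inequality for $F$.

\subsection{The outer exponential}

\begin{lem}\label{outer}
With $\beta=1/(2C_3)$,
$$\int_0^{5R/4}e^{\beta\W^{t/4}\sigma(x)}D_\mu(x,t)\frac{dt}t\le2Ku(x).$$
\end{lem}

\begin{proof}
For $0<\eta\le t\le5R/4$ let $g(t)=e^{\beta P_1(x;\eta/4,t/4)}$. By \eqref{ode}, for a.e.\ $t$,
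$$-t\,\partial_t\bigl(g(t)F(x,t)\bigr)=g(t)\bigl(D_\mu(x,t)-\beta D_\sigma(x,t/4)F(x,t)\bigr)\ge\tfrac12g(t)D_\mu(x,t).$$
Hence $\int_\eta^{5R/4}g(t)D_\mu(x,t)\,dt/t\le2F(x,\eta)\le2Ku(x)$. Let $\eta\downarrow0$ and use monotone convergence.
\end{proof}

\subsection{The inner exponential}

\begin{lem}\label{inner}
There is $b=b(n,p)>0$ such that, for $0<r\le R$,
$$\int_{B(x,r)}e^{bP_\gamma(z;r)}\,d\mu(z)\lesssim\mu(B(x,5r/4)).$$
\end{lem}

\begin{proof}
Let $y\in\supp\sigma$, so that $D_\sigma(y,t)$ and $D_\mu(y,t)$ are positive. By the chain rule,
\begin{equation}\label{chain}
K^qu(y)^q\ge F(y,0)^q=q\int_0^{\delta(y)/4}F(y,t)^{q-1}D_\mu(y,t)\frac{dt}t .
\end{equation}
For $t\le\delta(y)/8$ we have
$$F(y,t)^{q-1}\gtrsim D_\sigma(y,t/4)^{\gamma-q}D_\mu(y,t)^{q-1}.$$
If $q<1$, then $\gamma=1$ and this is \eqref{ode}. If $q\ge1$, then $\gamma=q$ and it follows from $F(y,t)\ge\int_t^{2t}D_\mu(y,s)\,ds/s\gtrsim D_\mu(y,t)$. Insert this in \eqref{chain}, replace $t$ by $8t$, and use \eqref{mono}. With $\rho=r/64\le\delta(y)/64$, the result is
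\begin{equation}\label{linear}
u(y)^q\gtrsim\int_0^\rho D_\sigma(y,2t)^{\gamma-q}\,\frac{\mu(B(y,t))}{t^{n-p}}\frac{dt}t .
\end{equation}

Put $B'=B(x,5r/4)$ and $\tau=\sigma|_{B'}$. For $0<\eta<\rho$ and $0<b\le1$ define
$$H(z,t)=\int_t^\rho D_\tau(z,s)^\gamma\frac{ds}s,\qquad h(z)=e^{bH(z,\eta)},\qquad J=\int(h-1)\,d\mu .$$
The function $h-1$ is nonnegative, bounded, and zero outside $B(x,2R)$, so $J<\infty$. If $\eta\le t\le\rho$ and $y\in B(z,t)$, then $D_\sigma(y,2t)\gtrsim D_\tau(z,t)$ by \eqref{mono}, and $h(y)\ge e^{bH(y,t)}\gtrsim e^{bH(z,t)}$ by Lemma \ref{centre} applied to $\tau$. Since $\gamma\ge q$, \eqref{linear} and Fubini's theorem give
\begin{align*}
J+\mu(B')&\ge\int_{B'}h\,d\mu\ge\int hu^q\,d\tau\\
&\gtrsim\int\!\!\int_\eta^\rho\frac1{t^{n-p}}\int_{B(z,t)}h(y)D_\sigma(y,2t)^{\gamma-q}\,d\tau(y)\,\frac{dt}t\,d\mu(z)\\
&\gtrsim\int\!\!\int_\eta^\rho e^{bH(z,t)}D_\tau(z,t)^\gamma\frac{dt}t\,d\mu(z)=\frac Jb .
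\end{align*}
The implied constants do not depend on $b$ or $\eta$. For a small $b=b(n,p)$ we conclude that $J\le\mu(B')$, and so $\int_{B(x,r)}h\,d\mu\le2\mu(B')$. Finally let $\eta\downarrow0$, and note that $H(z,0)=P_\gamma(z;\rho)\ge P_\gamma(z;r)-C$ for $z\in B(x,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowprop}]
Take $c=\min(b,q\beta)$. By Lemma \ref{inner} and \eqref{growth},
$$\E^R_{c,\gamma}\mu(x)\lesssim\int_0^Re^{\beta\W^{5r/16}\sigma(x)}D_\mu(x,5r/4)\frac{dr}r .$$
With $t=5r/4$, this is the integral in Lemma \ref{outer}.
\end{proof}

\section{Existence of solutions: the proof of Theorem \ref{thmup}}\label{exist}

What remains is a monotone iteration below a multiple of the function \eqref{vdef}. In the entire space we need the following standard fact.

\begin{lem}\label{ae}
Let $\mu$ be locally finite, and let $f:\R^n\to[0,\infty]$ be lower semicontinuous with $f\le\W\mu$ a.e. Then $f\le C_4\W\mu$ everywhere, where $C_4=C_4(n,p)\ge1$. If $\W\mu$ is finite at some point, then $\inf f=0$.
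\end{lem}

\begin{proof}
By the weak type estimate for the maximal function, the points $y\in B(x,R)$ such that $\mu(B(y,t))\le C(t/R)^n\mu(B(x,2R))$ for all $t\le R$ form a set of positive measure. For these $y$ we have $D_\mu(y,t)\lesssim(t/R)^{p/q}D_\mu(x,2R)$ when $t\le R$, and $D_\mu(y,t)\lesssim D_\mu(x,2t)$ when $t\ge R$. Hence, by \eqref{mono},
$$\inf_{B(x,R)}f\lesssim\int_{2R}^\infty D_\mu(x,t)\frac{dt}t .$$
Let $R\to0$ for the first assertion and $R\to\infty$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmup}]
\emph{The barrier.} Put
$$N=2^{1+1/q}C_4K,\qquad\Lambda=\max(1,NC_2),\qquad C_0=\kappa\Lambda^{-q},\qquad c_*=q\Lambda .$$
Let $v$ be the function \eqref{vdef} formed with $\Lambda^q\sigma$ in place of $\sigma$, and let $U=Nv$. Theorem \ref{superthm} gives $\W(U^q\sigma)\le NC_2\Lambda^{-1}v\le v$. Also $\W\omega\le v$. So the measure $\bar\mu=U^q\sigma+\omega$ satisfies
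\begin{equation}\label{barrier}
C_4K\,\W\bar\mu\le2^{1/q}C_4K\bigl(\W(U^q\sigma)+\W\omega\bigr)\le U\quad\text{everywhere.}
\end{equation}

Next we check that
\begin{equation}\label{compare}
U\lesssim\E^{2d_\Omega}_{c,\theta}\omega\quad\text{in }\Omega .
\end{equation}
Passing from $\sigma$ to $\Lambda^q\sigma$ multiplies $w$ by $\Lambda$ and $V$ by $\Lambda^\theta\le\Lambda$. As $c\ge q\Lambda$, the integrand $g(t)$ of $v(x)$ is at most that of $\E^\infty_{c,\theta}\omega(x)$. This settles the case $\Omega=\R^n$. If $\Omega$ is bounded, then for $z\in\Omega$ and $t\ge d_\Omega$ the ball $B(z,t)$ contains $\Omega$, and $D_{\Lambda^q\sigma}(z,t)\lesssim(d_\Omega/t)^a$. So $g(t)$ is comparable to $(d_\Omega/t)^ag(d_\Omega)$ for $t\ge d_\Omega$. Its integral over $(2d_\Omega,\infty)$ is thus controlled by that over $(d_\Omega,2d_\Omega)$, which proves \eqref{compare}.

In particular $U(x_0)<\infty$. By \eqref{barrier}, $\W\bar\mu(x_0)<\infty$, so $\bar\mu$ is finite on bounded sets. It suffices to find a solution with $0\le u\le U$; it will be positive because $\omega\neq0$.

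\emph{The iteration.} We construct $p$-superharmonic functions $0=u_0\le u_1\le\dots\le U$ in $\Omega$ with
$$-\Delta_pu_{j+1}=\mu_j:=u_j^q\sigma+\omega .$$
Put $\mu_{-1}=0$. Once $u_0,\dots,u_j$ are found, we have $\mu_{j-1}\le\mu_j\le\bar\mu$.

If $\Omega$ is bounded, Theorem \ref{conv}(a) provides a renormalized solution $u_{j+1}\ge u_j$ with datum $\mu_j$. By Theorem \ref{wolff}(b) and \eqref{barrier}, $u_{j+1}\le K\W\bar\mu\le U$.

If $\Omega=\R^n$, we include in the induction hypothesis that $u_j$ is the a.e.\ limit, along some sequence of integers $k\to\infty$, of renormalized solutions $u_{j,k}$ in $B(0,k)$ with data $\mu_{j-1}|_{B(0,k)}$. For these $k$ choose renormalized solutions $u_{j+1,k}\ge u_{j,k}$ with data $\mu_j|_{B(0,k)}$. They are bounded by $K\W\bar\mu$. By Theorem \ref{conv}(c) and a diagonal argument, a subsequence converges a.e.\ to a function $u_{j+1}$ that is $p$-superharmonic or identically $\infty$. Lemma \ref{ae} and \eqref{barrier} give
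\begin{equation}\label{entire}
u_{j+1}\le C_4K\,\W\bar\mu\le U\quad\text{everywhere.}
\end{equation}
So $u_{j+1}(x_0)<\infty$, and $u_{j+1}$ is $p$-superharmonic with Riesz measure $\mu_j$. Moreover $u_{j+1}\ge u_j$ a.e., and hence everywhere.

\emph{The limit.} In both cases $u=\lim u_j\le U$ is finite at $x_0$, and so is $p$-superharmonic. By monotone convergence $\mu_j\uparrow u^q\sigma+\omega\le\bar\mu$, and by Theorem \ref{conv}(c) this limit is the Riesz measure of $u$. If $\Omega$ is bounded, $u$ is a renormalized solution by Theorem \ref{conv}(b). If $\Omega=\R^n$, then $\inf u=0$ by \eqref{entire} and Lemma \ref{ae}.
\end{proof}

\end{document}
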